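# Regression with filtered data: a short proof by taking logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linton, Mammen, Nielsen and Van Keilegom (2011) established asymptotic normality of kernel product-limit regression estimators under general censoring and truncation. We give a short, self-contained proof. The logarithm of the survival estimator is a predictably weighted count of events, so only two moments of the weights are needed. One argument covers local constant and local linear smoothing. It uses no product-integration theory and quotes no central limit theorem, and it proves the uniform consistency that the original theorem assumes. We also correct errors in the printed statement.

## 1. Known results and what is new

Beran [2] introduced the kernel product-limit estimator, and Dabrowska [5] proved its weak convergence under random right censoring. McKeague and Utikal [10] treated general counting processes, and Li and Doss [7] treated local linear fitting.

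Our subject is Theorem 3.1 of Linton, Mammen, Nielsen and Van Keilegom [8], their main result for the general model. It gives the limit law, including the bias, of the regression estimator under predictable filtering. Their Section 4 concerns other estimators in a submodel and is not treated here.

I know of two existing routes to such a theorem.

* The proof in [8] introduces an auxiliary product integral $S^*$ and applies a Duhamel-type lemma to both $\hat S/S^*$ and $S^*/S$. This leaves the estimator inside a stochastic integral. To remove it, the authors assume that $\hat S$ and $S^*$ are uniformly consistent, which is their condition (D6). They then invoke the martingale central limit theorem in [12]. For the local linear bias they refer to [11].
* Alternatively, one proves a functional limit theorem for the cumulative hazard and applies the functional delta method to the product integral [6]. Bladt and Furrer [3] do this for i.i.d. right-censored data, using a bracketing central limit theorem.

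**What is new** is a proof that needs none of these steps. We absorb the logarithm into the weights, so the estimator never appears in an integrand. The choice of smoother enters through one scalar $c(t)$, and (D6) becomes a conclusion. From martingale theory we use only the mean and variance of a compensated integral, and Doob's inequality.

The ingredients are classical. Breslow and Crowley [4] studied the Kaplan–Meier estimator through its logarithm. The limit in Lemma 2 is a special case of Rebolledo's theorem [13], and we prove it by the usual exponential argument (cf. [9]).

The printed theorem needs repair. Its bias and variance formulas contain errors, and it leaves out a variance condition and, for the local linear estimator, smoothness of the design density. Section 2 gives the corrected statement, and Section 3 contains the whole proof. Section 4 shows that the variance condition is automatic for i.i.d. data and that the statement fails without the repairs.

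## 2. The theorem

### Model

Let $(X_i,Y_i)$, $i\le n$, be i.i.d., where $X_i$ is real with density $f$. Given $X_i=x$, the response $Y_i\ge0$ has hazard $\alpha_x$ and survival function $S_x(t)=\exp(-\int_0^t\alpha_x)$. We work on $[0,T]$, where $S_x(T)>0$.

The covariates are known at time $0$. The filters $C_i(t)\in\{0,1\}$ are predictable, and may depend on one another and on $n$. Put
$$R_i(t)=C_i(t)1\{Y_i\ge t\},\qquad N_i(t)=C_i(Y_i)1\{Y_i\le t\}.$$
As in [8], $N_i$ has intensity $\lambda_i=\alpha_{X_i}R_i$, and no two $N_i$ jump together. Write $dM_i=dN_i-\lambda_i\,dt$.

### Estimators

For a point $x$, a kernel $K$ and a bandwidth $b$, set
$$\varepsilon=(nb)^{-1/2},\qquad U_i=\frac{X_i-x}{b},\qquad k_i=\varepsilon^2K(U_i),\qquad \mu_2=\int u^2K(u)\,du,$$
$$s_j(t)=\sum_i k_iU_i^jR_i(t),\qquad \bar s_j=\sum_i k_iU_i^j .$$
Reading a ratio with zero denominator as $0$, define
$$w_i(t)=\frac{k_iR_i(t)\,(1-c(t)U_i)}{s_0(t)-c(t)s_1(t)},\qquad 
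\hat S_x(t)=\prod_{i:\,N_i(t)=1}\bigl(1-w_i(Y_i)\bigr).$$
There are three cases.

* $C$: $c=0$. This is the local constant estimator of [8].
* $L$: $c=\bar s_1/\bar s_2$. This is the local linear estimator defined in the appendix of [8].
* $\tilde L$: $c=s_1/s_2$. This fits the local line among the individuals at risk (cf. [7, 11]). We include it because the local linear bias calculation in [8] corresponds to this version.

The target is $g^T(x)=E[Y1\{Y\le T\}\mid X=x]$, and its estimator is $\hat g^T(x)=-\int_0^Tt\,d\hat S_x(t)$.

### Assumptions

Let $R_X$ be a compact interval. To allow two-sided expansions at its endpoints, we impose the conditions for $x$ in an open interval $I\supset R_X$. A prime denotes $\partial/\partial x$. The limits in (D4) and (D5) are in probability, uniformly in $t\in[0,T]$.

* **(D1)** $\alpha'$ and $\alpha''$ exist and are uniformly continuous in $(x,t)$.
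* **(D2)** $K$ is symmetric and continuous, with bounded support and integral $1$. Also $b\to0$, $nb\to\infty$ and $nb^5=O(1)$.
* **(D3)** $\varphi_x(t)$ is a continuous function bounded below by a positive constant.
* **(D4)** $s_0\to\varphi_x$ and $s_2\to\kappa\varphi_x$, for a constant $\kappa$.
* **(D5)** $\varphi'$ exists and is continuous, and $s_1/b\to\mu_2\varphi_x'$.

These are the conditions of [8]. That paper prints $\kappa=\mu_2/2$, whereas i.i.d. data force $\kappa=\mu_2$. We allow any value.

With $q(t)=\varepsilon^{-2}\sum_ik_i^2R_i(t)$ and $p(t)=\sum_i|k_i|R_i(t)$, we also require
$$\int_0^T\bigl|q-\|K\|_2^2\,\varphi_x\bigr|\,(1+\alpha_x)\,dt=o_P(1),\qquad \int_0^Tp\,dt=O_P(1).\tag{V}$$
The variance calculation in [8] uses this limit of $q$ without stating it as a condition. The bound on $p$ matters only for signed kernels, since $p=s_0$ when $K\ge0$. For i.i.d. data, all of (V) follows from (D2)–(D4), by Proposition 3.

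In the two local linear cases we assume that the fit is nondegenerate, meaning $\mu_2\kappa\neq0$. In case $L$ we also assume that $f$ is positive and continuously differentiable on $I$. Put
$$a_x=\tfrac12\kappa\,\alpha_x''+\ell_x\,\alpha_x',\qquad 
\ell_x=\begin{cases}\mu_2\varphi_x'/\varphi_x&\text{in case }C,\\ \mu_2\varphi_x'/\varphi_x-\kappa f'(x)/f(x)&\text{in case }L,\\ 0&\text{in case }\tilde L.\end{cases}$$

**Theorem 1.** *Under these assumptions, in each of the three cases and for every $x\in R_X$,*
$$\sqrt{nb}\,\bigl(\hat g^T(x)-g^T(x)-b^2\beta(x)\bigr)\Longrightarrow N(0,v(x)).$$
*The functions $\beta$ and $v$ are bounded and continuous on $R_X$. With $h_x(t)=TS_x(T)-\int_t^TS_x(y)\,dy$, they are*
$$\beta(x)=\int_0^Th_x\,a_x\,dt,\qquad v(x)=\|K\|_2^2\int_0^Th_x^2\,\frac{\alpha_x}{\varphi_x}\,dt.\tag{1}$$
*The same holds for $\int_0^T\hat S_x$ as an estimator of $E[\min(Y,T)\mid X=x]$, with $h_x(t)=-\int_t^TS_x$. Moreover, $\sup_{t\le T}|\hat S_x(t)-S_x(t)|=O_P((nb)^{-1/2})$.*

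## 3. Proof

For bounded predictable processes $H_i$, write
$$W_H(t)=\sum_i\int_0^tH_i\,dM_i,\qquad V_H(t)=\sum_i\int_0^tH_i^2\lambda_i\,du .$$
We use the basic fact that $W_H$ is a mean-zero martingale with $EW_H(T)^2=EV_H(T)$ [1, §§II.3–II.4].

**Lemma 2.** *Let the $H_i$ depend on $n$. Suppose that $\sup_{i,t}|H_i(t)|\to0$ and $V_H(T)\to v$ in probability, where $v$ is a constant. Then $\sup_t|W_H(t)|=O_P(1)$ and $W_H(T)\Rightarrow N(0,v)$.*

*Proof.* Drop the subscript $H$. Choose $\delta=\delta_n\to0$ with $P(\sup_{i,t}|H_i|>\delta)\to0$. Multiply each $H_i(t)$ by the predictable indicator of
$$\{\max_j|H_j(t)|\le\delta,\ V(t)\le v+1\}.$$
With probability tending to one this changes nothing. We may therefore assume $|H_i|\le\delta$ and $V(T)\le v+1$. Doob's inequality then gives $E\sup_t W(t)^2\le4(v+1)$.

Fix a real $\xi$, and consider the bounded process $\Phi=\exp(\mathrm i\xi W+\xi^2V/2)$. At a jump of $N_j$ it is multiplied by $e^{\mathrm i\xi H_j}$. Between jumps its derivative is $\Phi\sum_j(-\mathrm i\xi H_j+\xi^2H_j^2/2)\lambda_j$. Sum these changes and take expectations, which replaces $dN_j$ by $\lambda_j\,dt$:
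$$E\Phi(T)-1=E\sum_j\int_0^T\Phi(t-)\Bigl(e^{\mathrm i\xi H_j}-1-\mathrm i\xi H_j+\tfrac12\xi^2H_j^2\Bigr)\lambda_j\,dt .$$
The bracket has modulus at most $|\xi|^3\delta H_j^2/6$, so the right side is $O(\delta)$. Since $V(T)$ is bounded and tends to $v$ in probability, we get $Ee^{\mathrm i\xi W(T)}\to e^{-\xi^2v/2}$. ∎

**Proof of Theorem 1.** Fix $x$ and drop it from the notation. By (D2), $b^2=O(\varepsilon)$, and $U_i$ is bounded when $k_i\ne0$. All orders of magnitude below are uniform in $t$ and in such $i$. Identities hold with probability tending to one.

**Step 1: two moments of the weights.** In each case,
$$c=o_P(1),\qquad b\,(s_1-cs_2)=b^2\varphi\ell+o_P(\varepsilon).\tag{2}$$
For $C$ and $\tilde L$ this is immediate from (D4) and (D5). For $L$, the i.i.d. sums $\bar s_1$ and $\bar s_2$ have means $b\mu_2f'+o(b)$ and $\mu_2f+o(1)$, and variances $O(\varepsilon^2)$. Hence $c=bf'/f+o_P(b)+O_P(\varepsilon)$, and (2) follows.

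The definition of $w_i$ now gives
$$w_i=(1+o_P(1))\frac{k_iR_i}{\varphi}=O_P(\varepsilon^2),\qquad \sum_iw_i=1,\qquad b\sum_iw_iU_i=b^2\ell+o_P(\varepsilon).$$
By (D1), $\alpha_{X_i}=\alpha+bU_i\alpha'+\frac12b^2U_i^2\alpha''+o(b^2)$. Since $w_i\lambda_i=w_i\alpha_{X_i}$ and $s_2\to\kappa\varphi$, we obtain
$$\sum_iw_i\lambda_i=\alpha+b^2a+o_P(\varepsilon)\,(1+p),\tag{3}$$
$$\sum_iw_i^2\lambda_i=\varepsilon^2(1+o_P(1))\,(\alpha+O(b))\,\frac{q}{\varphi^2}.\tag{4}$$

**Step 2: take logarithms.** Put $H_i=-\varepsilon^{-1}\log(1-w_i)$ when $|w_i|\le\frac12$, and $H_i=0$ otherwise. These processes are bounded and predictable. With probability tending to one, $\sup_{i,t}|w_i|\le\frac12$, and then
$$-\log\hat S(t)=\varepsilon\sum_i\int_0^tH_i\,dN_i,\qquad |\varepsilon H_i-w_i|\le w_i^2 .$$
Write $dN_i=\lambda_i\,dt+dM_i$. In the $dt$ part, replacing $\varepsilon H_i$ by $w_i$ costs $O_P(\varepsilon^2)$, by (4) and (V). Thus (3) and (V) give
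$$\log S(t)-\log\hat S(t)=b^2\int_0^ta\,du+\varepsilon W_H(t)+o_P(\varepsilon).\tag{5}$$

Also $H_i=(1+o_P(1))\,w_i/\varepsilon=O_P(\varepsilon)$. For every bounded Borel function $\psi$ on $[0,T]$, (4) and (V) therefore give
$$V_{\psi H}(T)\xrightarrow{\ P\ }\|K\|_2^2\int_0^T\psi^2\,\frac{\alpha}{\varphi}\,dt .\tag{6}$$
So Lemma 2 applies to the processes $\psi H_i$.

**Step 3: exponentiate and integrate.** Lemma 2 with $\psi=1$ shows that (5) is $O_P(\varepsilon)$. Since $e^{-z}=1-z+O(z^2)$ near $0$,
$$\hat S(t)-S(t)=-S(t)\Bigl(b^2\int_0^ta\,du+\varepsilon W_H(t)\Bigr)+o_P(\varepsilon).\tag{7}$$
This proves the uniform rate. Integration by parts gives
$$\hat g^T-g^T=\int_0^T(\hat S-S)\,dt-T\bigl(\hat S(T)-S(T)\bigr).\tag{8}$$
Insert (7) and exchange the order of integration. This is a pathwise operation, because $W_H$ has finite variation. The result is
$$\hat g^T-g^T=b^2\int_0^Th\,a\,dt+\varepsilon W_{hH}(T)+o_P(\varepsilon).$$
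Lemma 2 and (6), with $\psi=h$, give the stated limit. For $\int_0^T\hat S$, omit the last term of (8).

Finally, (D1) makes $\alpha_x(t)$, and hence $h_x(t)$, continuous in $x$ uniformly in $t$. The functions $a$ and $1/\varphi$ are jointly continuous, and $\alpha_x$ is integrable. So $\beta$ and $v$ are continuous on $I$, and therefore bounded on $R_X$. ∎

The auxiliary function of [8] is $S^*(t)=\exp(-\int_0^t\sum_iw_i\lambda_i)$. Thus (3) and (7) prove both halves of (D6).

## 4. Relation to the printed statement

Nothing in this section is used in the proof above.

### Condition (V) is automatic for i.i.d. data

**Proposition 3.** *If the triples $(X_i,Y_i,C_i)$ are i.i.d. with a law not depending on $n$, then (D2)–(D4) imply (V) and $\kappa=\mu_2$.*

*Proof.* Put $\rho_t(z)=f(z)P(R_1(t)=1\mid X_1=z)$. For a bounded function $G$ with bounded support, let $Z_G(t)=\varepsilon^2\sum_iG(U_i)R_i(t)$. Then
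$$EZ_G(t)=\int G(u)\rho_t(x+bu)\,du,\qquad \operatorname{Var}Z_G(t)\le\varepsilon^2\int G(u)^2\rho_t(x+bu)\,du .$$
At each Lebesgue point $x$ of $\rho_t$, it follows that $s_0(t)=Z_K(t)\to\rho_t(x)$ in probability. So for every $t$, (D4) forces $\rho_t(z)=\varphi_z(t)$ for almost every $z\in I$.

Substitute this into the two formulas. By continuity of $\varphi$, for every $x\in I$,
$$\sup_tE\Bigl|Z_G(t)-\varphi_x(t)\int G\Bigr|\to0.$$
Taking $G=K^2$ and $G=|K|$ and integrating over $t$ gives (V). Taking $G(u)=u^2K(u)$ gives $\kappa=\mu_2$. ∎

### The repairs are needed

In the following examples, $X\in[\frac12,\frac32]$, $T=1$, $b=n^{-1/5}$ and $K\ge0$. We estimate at $x=1$. Each individual is independently either observed throughout or discarded, with a probability that depends on $X_i$ but not on $Y_i$.

In this setting $\sup_t|s_j-Es_j|=O_P(\varepsilon)=o_P(b)$. To see this, symmetrize, order the $Y_i$, and apply Doob's inequality to the resulting partial sums. So (D4) and (D5), with $\kappa=\mu_2$, can be checked on expectations. Condition (D6) holds in each example by the argument leading to (5), applied along subsequences in Example 2.

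**Example 1: the constants.** The formulas in [8] differ from (1) in four ways:

* They lose the boundary term in (8).
* They reverse the sign of the bias.
* They have $\varphi'$ in place of $\varphi'/\varphi$.
* They take $\ell=0$ in case $L$.

Let $X$ be uniform and $\alpha_x(t)=x$, with no filtering. Cases $C$ and $L$ are then the ordinary Nadaraya–Watson and local linear smoothers of $Y1\{Y\le1\}$. For both, the classical constants are
$$\beta=\tfrac12\mu_2(g^T)''(1)=\mu_2(1-3e^{-1}),$$
$$v=\|K\|_2^2\operatorname{Var}(Y1\{Y\le1\}\mid X=1)=\|K\|_2^2(1-e^{-1}-4e^{-2}).$$
Formula (1) gives exactly these values, with $h(t)=2e^{-1}-e^{-t}$ and $a(t)=-\mu_2t$. The printed formulas give instead
$$\beta_C=-\mu_2\bigl(\tfrac14-e^{-1}+\tfrac54e^{-2}\bigr),\qquad \beta_L=0,\qquad v=\|K\|_2^2(1-2e^{-1}-e^{-2}).$$
The printed variance is that of $\int_0^T\hat S_x$, which Theorem 1 also covers.

**Example 2: (V) cannot be omitted for general filters.** Let $K$ be the density of a sum of four independent uniform variables on $[-\frac12,\frac12]$. Its Fourier transform $\hat K(\omega)=(\sin(\omega/2)/(\omega/2))^4$ is nonnegative and vanishes to order four at $2\pi$.

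Take $X$ uniform and $\alpha\equiv1$, and keep individual $i$ with probability $\frac12(1+\cos(2\pi X_i/b))$. The cosine contributes nothing to $Es_0$, $Es_1$ or $Es_2$. So (D1)–(D5) hold with $\varphi=e^{-t}/2$. However,
$$q=\varphi\,\bigl(\|K\|_2^2+d\cos(2\pi/b)\bigr)+o_P(1),\qquad d=\frac{(\hat K*\hat K)(2\pi)}{2\pi}>0 .$$
The cosine tends to $1$ along $n=m^5$ and to $-1$ along $n=\lfloor(m+\frac12)^5\rfloor$. Along these subsequences, Section 3 gives normal limits with $\|K\|_2^2$ replaced by $\|K\|_2^2\pm d$. The full sequence therefore has no limit law.

**Example 3: case $L$ needs a condition on $f$.** Take $\alpha_x(t)=x$ and
$$f(z)=1+\operatorname{sgn}(z-1)\,|z-1|^{1/2},$$
and keep individual $i$ with probability $1/(4f(X_i))$. Then (D1)–(D5) and (V) hold with $\varphi_x(t)=e^{-xt}/4$.

Put $\gamma=\int|u|^{3/2}K(u)\,du>0$. At $x=1$ we have $c=b^{1/2}(\gamma/\mu_2+o_P(1))$, so $b\sum_iw_iU_i=-b^{3/2}(\gamma+o_P(1))$. Since $\int_0^1h=3e^{-1}-1$, Steps 2 and 3 give
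$$\hat g^T-g^T=-\gamma\,(3e^{-1}-1)\,b^{3/2}+o_P(b^{3/2}).$$
This is of larger order than $b^2=\varepsilon$, so no choice of $\beta$ and $v$ gives the asserted limit.
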